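\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ZT}{\mathbf{PA2}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\IS}{\mathbf{I\Sigma}_1}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\CA}{\text{-}\mathbf{CA}}
\newcommand{\LIT}{\mathbf{LI2}}
\newcommand{\LIP}{\mathbf{LIP}}
\newcommand{\LIS}{\mathbf{LIS}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\CON}{\mathsf{1CON}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Nn}{\boldsymbol{N}}
\newcommand{\Rg}{\mathsf{R}}
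\newcommand{\lo}{\mathsf{o}}
\newcommand{\li}{\mathsf{i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rcf}{\Rightarrow^{cf}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Lfp}{\mathit{Lfp}}
\newcommand{\Hier}{\mathit{Hier}}
\newcommand{\Core}{\mathit{Core}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Fail}{\mathit{Fail}}
\newcommand{\Bad}{\mathit{Bad}}

\begin{document}

\title[Takeuti correspondence for transfinite inductive definitions]{Takeuti
correspondence for transfinitely iterated inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terui proved that cut elimination for the parameter-free fragment $\LIP_n$ of
second order intuitionistic logic is equivalent to the 1-consistency of the
theory $\ID_n$ of iterated inductive definitions, for each finite $n$. We
extend this \emph{Takeuti correspondence} to transfinite iterations. We allow
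set quantifiers to have parameters as long as the parameters are ramified, and
we let levels depend on first order terms. The derivations whose levels fit
into $1+\nu$ form a subsystem $\LIS_\nu$ of pure second order logic, which
contains $\LIP_n$ when $\nu=n$.

Let $\nu$ be finite, or an elementary linear order that provably begins with a
copy of $\omega$. We show in $\IS$ that $\LIS_\nu$ admits cut elimination if
and only if $\ID_\nu$ or full second order arithmetic is 1-consistent. Thus
$\LIS_\nu$ corresponds exactly to $\ID_\nu$ whenever any class of second order
derivations can. This covers every $\nu$ that second order arithmetic proves to
be well-founded. Moreover, every $\Pi^0_2$ sentence between the 1-consistency of
$\ID_{\omega+\omega}$ and that of second order arithmetic is equivalent to cut
elimination for some $\LIS_\nu$.
\end{abstract}

\maketitle

\section*{Introduction}

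How strong is the cut elimination theorem for a given subsystem $\mathbf{S}$ of
second order logic? The question has a sharp answer when there is a theory $T$
of arithmetic such that
\[
\IS\vdash \CE(\mathbf{S})\leftrightarrow\CON(T).
\]
Here $\CE(\mathbf{S})$ says that $\mathbf{S}$ admits cut elimination, and
$\CON(T)$ says that every $\Sigma^0_1$ theorem of $T$ is true. Terui
\cite{Terui} calls such an equivalence a \emph{Takeuti correspondence}. The
left-hand side speaks of pure logic, with no rule of induction or transfinite
induction in the calculus.

\subsection*{Known correspondences}
Three kinds of results are relevant here.
(i) The full calculus corresponds to second order arithmetic $\ZT$. One
direction is Takeuti's and the other is folklore; see \cite{Arai17}.
(ii) Restricting instantiation to $\Pi^1_k$ abstracts gives calculi that
correspond to $\Pi^1_k\CA_0$ \cite{Arai17}. Cut elimination for the related
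calculus $\mathbf{SBL}$ implies the 1-consistency of
$\Delta^1_2\CA+\mathbf{BI}$ \cite{Arai16}.
(iii) Following \cite{Takeuti58}, one may forbid set parameters under set
quantifiers. Such systems were studied in \cite{AC01,Aehlig05,AT16}. For the
intuitionistic parameter-free calculi $\LIP_n$, the main theorem of
\cite{Terui} states that
\[
\IS\vdash \CE(\LIP_n)\leftrightarrow\CON(\ID_n)\qquad(n<\omega).
\]

The theories $\ID_\nu$ go on into the transfinite, and are well understood as
systems of arithmetic \cite{Takeuti67,Feferman70,BFPS81}. The calculi in (iii)
stop at $\omega$, because a formula has only finitely many nested quantifiers.
To describe a transfinite iteration one has to quantify over a hierarchy $Y$,
and to use $Y$ as a parameter of a least fixed point. If parameters are
admitted without restriction, however, one is back in (i). We know of no
earlier correspondence that covers $\ID_\nu$ for general $\nu$.

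\subsection*{Contents of this paper}
We use two kinds of set variables. An \emph{impredicative} variable may be
instantiated by any abstract, but may not be a parameter of an impredicative
quantifier. These are the variables of $\LIP_n$. A \emph{ramified} variable may
be such a parameter, but may only be instantiated by abstracts of lower level.
Levels are annotations $\ell(\vec t)$ that depend on first order terms, and they
are compared by finitely many constraints such as $\ell(x)<\ell(s(x))$. The
system $\LIS_\nu$ consists of the derivations whose constraints can be satisfied
in $1+\nu$. Erasing the annotations leaves ordinary second order derivations.

\begin{mainthm}
For every order $\nu$ in the sense of Definition~\ref{d-order},
\[
\IS\vdash \CE(\LIS_\nu)\leftrightarrow
\bigl(\CON(\ID_\nu)\vee\CON(\ZT)\bigr).
\]
If $\nu$ is finite, or if $\ZT$ proves that $\nu$ is well-founded, then
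\[
\IS\vdash \CE(\LIS_\nu)\leftrightarrow\CON(\ID_\nu).
\]
\end{mainthm}

For finite $\nu$ this extends Terui's theorem to a larger calculus of the same
strength. The first new instance is $\ID_\omega$, which has the strength of
$\Pi^1_1\CA+\mathbf{BI}$ \cite{BFPS81}. The disjunct $\CON(\ZT)$ cannot be
avoided, since it implies cut elimination for the full calculus. So the theorem
gives a correspondence with $\ID_\nu$ for exactly those $\nu$ for which one is
possible (Corollary~\ref{c-range}).

The lower bound meets two obstacles. First, constraints must hold for all
terms, so they cannot depend on a hypothesis $b\prec a$ about the order. We
show that induction over terms nevertheless makes the ranges of the variables
follow the order (Lemma~\ref{l-guard}). Second, pure logic cannot assume that
$\nu$ is well-founded, so we argue by cases inside the calculus. If $\nu$ is
well-founded, the iteration can be carried out. If it is not, the intersection
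of the ranges over the inaccessible part of $\nu$ satisfies full comprehension
(Lemma~\ref{l-core}).

Several ingredients are borrowed. Ramification goes back to Russell.
Finitary systems with transfinite levels are due to Leivant and Danner
\cite{Leivant89,DL99}, and levels that depend on terms occur in logic
programming \cite{Prz88} and in type theory \cite{Kovacs21}. The upper bound
adapts the algebraic proof of Maehara \cite{Maehara91} and Okada
\cite{Okada02}, in the form presented in \cite{Terui}. For finite $\nu$ one
inductive definition has to be saved. Terui does this by his
$\Omega$-interpretation, while we use resplendent models \cite{BS76}.

\subsection*{Outline}
Section~\ref{s-systems} introduces the theories and the calculi.
Section~\ref{s-express} proves the lower bound. Section~\ref{s-algebraic} gives
an algebraic proof of cut elimination, and Section~\ref{s-formal} formalizes it
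locally in $\ID_\nu$. Section~\ref{s-range} determines the range of the
correspondence. Three lemmas of a standard nature are proved in the appendices.

\begin{rem*}
As in \cite{Terui}, cut elimination means the existence of a cut-free
derivation. We make no claim about the termination of reduction steps. All our
theories of arithmetic are classical.
\end{rem*}

\section{Inductive definitions and stratified logics}\label{s-systems}

\subsection{Arithmetic}
The language of arithmetic is $L_0=\{0,s,+,\times,=\}$.

\begin{defi}\label{d-order}
An \emph{order} $\nu$ is either a natural number, or an elementary relation
$\prec$ on an elementary set of numbers, its field, such that $\IS$ proves the
following: $\prec$ is a linear ordering of its field, and the even numbers in
their usual ordering form an initial segment. In the latter case $\nu$ is called
\emph{infinite}.
\end{defi}

Every infinite recursive ordinal can be presented in this way, but we do not
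assume that $\prec$ is well-founded. By $1+\nu$ we mean $\{0,\dots,n\}$ if
$\nu=n$. If $\nu$ is infinite, we identify $1+\nu$ with $\nu$.

Recall that $\ID_0=\PA$, and that $\ID_{n+1}$ adds to $\ID_n$ a least fixed
point for each positive operator form in the language of $\ID_n$. For infinite
$\nu$, the theory $\ID_\nu$ \cite{BFPS81} has a binary predicate $P=P^\Phi$ for
each arithmetical formula $\Phi(X,Y,a,x)$ that is positive in $X$ and has only
the displayed free variables. Put $P_a:=\lambda x.P(a,x)$ and
$P_{\prec a}:=\{\langle b,x\rangle: b\prec a\wedge P(b,x)\}$. The axioms are
those of $\PA$, with induction for all formulas, together with
\[
\begin{array}{ll}
(\mathit{lfp}_1) & \forall x\,(\Phi(P_a,P_{\prec a},a,x)\to P_a(x)),\\
(\mathit{lfp}_2) & \forall x\,(\Phi(\tau,P_{\prec a},a,x)\to \tau(x))\to
 \forall x\,(P_a(x)\to\tau(x)),\\
(\mathit{TI}) & \forall a\,(\forall b\prec a\;\tau(b)\to\tau(a))\to\forall a\,\tau(a),
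\end{array}
\]
for all abstracts $\tau=\lambda x.\psi(x)$ of the language.

Let $\ID_\nu^+$ be the predicative extension of $\ID_\nu$. It has set variables
and comprehension for formulas without set quantifiers, and its schemata are
stated for sets. It contains $\ACA$. It is conservative over $\ID_\nu$ by the
cut elimination argument that applies to $\ACA$ and $\PA$
\cite[\S16]{Takeuti87}, and that argument is available in $\IS$.

\subsection{Second order intuitionistic logic}
Fix a recursive first order language $L\supseteq L_0$, and let $\Tm$ be the set
of its terms. Set variables are unary. A sequent $\Gamma\Rightarrow\Pi$ consists
of a finite set $\Gamma$ of formulas and a set $\Pi$ with at most one formula.
The calculus $\LIT$ \cite[Figure 1]{Terui} has the axioms
$\Gamma,\varphi\Rightarrow\varphi$ and $\bot,\Gamma\Rightarrow\Pi$, the rule from
$\Gamma\Rightarrow$ to $\Gamma\Rightarrow\bot$, the cut rule, and the usual left
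and right rules for $\wedge,\vee,\to$ and the first order quantifiers. For set
quantifiers it has two eigenvariable rules and the two \emph{instantiation
rules}
\[
\frac{\varphi(\tau),\Gamma\Rightarrow\Pi}{\forall X.\varphi(X),\Gamma\Rightarrow\Pi}
\qquad\qquad
\frac{\Gamma\Rightarrow\varphi(\tau)}{\Gamma\Rightarrow\exists X.\varphi(X)}
\]
for any abstract $\tau$. Equality is an ordinary predicate symbol, with no rules
of its own. The calculus $\LIP_n$ admits only formulas in which no subformula
$QX.\xi$ has a free set variable, and in which at most $n+1$ set quantifiers are
nested.

\subsection{Stratified logics}

\begin{defi}
A \emph{stratification} $C$ consists of finitely many \emph{level symbols},
each with an arity, and finitely many \emph{constraints}. A \emph{level} is an
expression $\ell(t_1,\dots,t_k)$, where $\ell$ is a $k$-ary level symbol and
$t_j\in\Tm$. A constraint has the form $\alpha\le\beta$ or $\alpha<\beta$ for
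levels $\alpha,\beta$.

We write $\alpha\le_C\beta$ if a possibly empty chain of substitution instances
of constraints leads from $\alpha$ to $\beta$. We write $\alpha<_C\beta$ if some
such chain contains a strict constraint.
\end{defi}

There are infinitely many impredicative variables $X$, and for each level
$\alpha$ infinitely many ramified variables $Y^\alpha$. Formulas are generated by
\[
\varphi,\psi,\xi::= p(\vec t)\mid X(t)\mid Y^\alpha(t)\mid\bot\mid
\varphi\star\psi\mid Qx.\varphi\mid QY^\alpha.\varphi\mid Q_\alpha X.\xi,
\]
where $\star\in\{\wedge,\vee,\to\}$ and $Q\in\{\forall,\exists\}$. In the last
two cases $\alpha$ is the \emph{level of the quantifier}. Term variables inside
levels count as occurring in the formula, so they take part in binding,
substitution and eigenvariable conditions. Bound variables are always renamed
apart from everything else.

Call a formula or an abstract \emph{$\alpha$-admissible} if each of its set
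quantifiers has a level $<_C\alpha$, and each of its free set variables is
ramified and has a level $\le_C\alpha$. There are two conditions on formation.
\begin{itemize}
\item[(F1)] In $Qx.\varphi$ and $\lambda x.\varphi$, the variable $x$ does not
occur in the level of a free set variable of $\varphi$.
\item[(F2)] In $Q_\alpha X.\xi$, the formula $\xi$ is $\alpha$-admissible apart
from the occurrences of $X$.
\end{itemize}

The calculus $\LIS[C]$ has the rules of $\LIT$ for these formulas. A set
eigenvariable must be of the same kind as the bound variable, and of the same
level if ramified. In an instantiation rule, $X$ may be replaced by any
abstract, and $Y^\alpha$ by any $\alpha$-admissible abstract. Derivations include
the chains that witness their side conditions, so being a derivation is
decidable. Erasing all levels turns a derivation of $\LIS[C]$ into one of
$\LIT$.

A \emph{substitution} $\bullet$ for an expression sends its free term variables
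to terms, its free impredicative variables to abstracts, and each of its free
variables $Y^\alpha$ to an $\alpha^\bullet$-admissible abstract.

\begin{lem}[Substitution]\label{l-subst}
If $\varphi$ is a formula, then so is $\varphi^\bullet$. If $\tau$ is an
$\alpha$-admissible abstract, then $\tau^\bullet$ is $\alpha^\bullet$-admissible.
\end{lem}

\begin{proof}
We argue by induction on the expression, and extend $\bullet$ to bound variables
by fresh variables of the matching levels. By (F1) this gives a substitution
again. A set quantifier of $\tau^\bullet$ may come from $\tau$, in which case it
has a level $\beta^\bullet$ with $\beta<_C\alpha$. Otherwise it comes from some
$(Y^\beta)^\bullet$ with $\beta\le_C\alpha$, and has a level $<_C\beta^\bullet$.
Chains are closed under term substitution and concatenation, so in both cases
the level is $<_C\alpha^\bullet$. Free set variables are treated in the same
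way. The same computation shows that (F2) is preserved.
\end{proof}

\begin{defi}
A \emph{realization} of $C$ in $1+\nu$ assigns an elementary function
$\Tm^k\to 1+\nu$ to each $k$-ary level symbol, in such a way that all
substitution instances of the constraints become true. The resulting value of a
level $\alpha$ is written $|\alpha|$.

The system $\LIS_\nu$ is the union of the calculi $\LIS[C]$ for which $C$ has a
realization in $1+\nu$. The sentence $\CE(\LIS_\nu)$ says that, for each such
$C$, every sequent derivable in $\LIS[C]$ has a cut-free derivation in
$\LIS[C]$.
\end{defi}

Being a realization is a $\Pi^0_1$ condition, so $\CE(\LIS_\nu)$ is $\Pi^0_2$.
By \emph{partial} cut elimination we mean the restriction to end-sequents without
set variables. A cut-free derivation of such a sequent is a derivation of first
order logic.

\begin{exa}\label{e-examples}
(1) Let $C_n$ consist of nullary symbols and the constraints $0<1<\dots<n$. In a
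derivation of $\LIP_n$, read each set quantifier as impredicative, and give it
level $k$ if the depth of set quantifiers in its scope is $k$. The result is a
derivation of $\LIS[C_n]$. Hence $\LIS_n$ contains $\LIP_n$.

(2) Let $\#t$ be the number of occurrences of $s$ at the head of the term $t$.
The constraint $\ell(x)<\ell(s(x))$ is realized in $\omega$ by $|\ell(t)|=\#t$.
It has no realization in a finite order.

(3) With the single constraint $\ell<\ell$, the variables $Y^\ell$ give all of
$\LIT$.
\end{exa}

\section{Expressivity of stratified logics}\label{s-express}

\subsection{Reasoning inside the calculus}
In this section we reason classically inside $\LIS[C]$. This is justified by the
following lemma, in which $\varphi^-$ is the G\"odel--Gentzen translation of
$\varphi$ (see Appendix~\ref{a-arith}).

\begin{lem}\label{l-neg}
If $\Gamma\Rightarrow\varphi$ is derivable in $\LIS[C]$ with the additional
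axioms $\neg\neg\psi\Rightarrow\psi$, then
$\Gamma^-\Rightarrow\varphi^-$ is derivable in $\LIS[C]$.
\end{lem}

Write $Y\equiv Z$ for $\forall z\,(Y(z)\leftrightarrow Z(z))$, and put
\[
Y\in\Rg_\alpha\;:=\;\exists Z^\alpha.\,Y\equiv Z,\qquad\qquad
\alpha\sqsubseteq\beta\;:=\;\forall Y^\alpha.\,Y\in\Rg_\beta .
\]
Thus $\Rg_\alpha$ is the range of the variables of level $\alpha$. The relation
$\sqsubseteq$ is provably transitive, and $\alpha\sqsubseteq\beta$ is derivable
if $\alpha\le_C\beta$. For each $\alpha$-admissible $\tau$ we can derive
$\tau\in\Rg_\alpha$.

Each of the following changes turns a formula into an equivalent one, provided
that the result is again a formula:
\begin{itemize}
\item replacing a free set variable or an abstract by a coextensive one;
\item changing the level of an impredicative quantifier;
\item changing the level of a ramified quantifier from $\alpha$ to $\beta$, where
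$\alpha\sqsubseteq\beta\sqsubseteq\alpha$.
\end{itemize}
This is shown by induction on the formula. At a set quantifier one introduces an
eigenvariable on one side, and instantiates the other side by it or by a
coextensive variable of the required level. We call this principle
\emph{extensionality}.

Let $\lo$ be a nullary level symbol (the symbol $0$ in the case of $C_n$), and put
\[
\Nn(x):=\forall_{\lo} X.\;X(0)\wedge\forall y\,(X(y)\to X(s(y)))\to X(x).
\]
Let $\Gamma_0$ be the finite set of universal sentences that consists of the
equality axioms for $L_0$, the axioms $s(x)\neq0$ and $s(x)=s(y)\to x=y$, and the
recursion equations for $+$ and $\times$. The next lemma is also proved in
Appendix~\ref{a-arith}.

\begin{lem}\label{l-arith}
The following are derivable from $\Gamma_0$, for every abstract $\tau$.
\begin{enumerate}
\item $\Nn$ contains $0$ and is closed under $s$. For $x,y\in\Nn$, both $x+y$ and
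$x\times y$ are equal to members of $\Nn$.
\item If $\tau(0)$ and $\forall y\in\Nn\,(\tau(y)\to\tau(s(y)))$, then
$\forall x\in\Nn\;\tau(x)$.
\item If $x,y\in\Nn$ and $x=y$, then $\tau(x)\to\tau(y)$.
\end{enumerate}
\end{lem}

We therefore obtain an interpretation of $\PA$ by relativizing to $\Nn$ and using
the graphs of $+$ and $\times$. Induction and the equality axioms hold in it for
all abstracts, even when the variable in question occurs in levels. From now on
$\Gamma_0$ is assumed tacitly, number variables range over $\Nn$, and
arithmetical formulas are read through this interpretation. Their set quantifiers
all have level $\lo$.

Least fixed points are defined as usual. Suppose that $X$ occurs only positively
in $\Phi(X,z)$, and not under a set quantifier. If
\begin{equation}\label{e-lfp}
\lambda x.\,\forall_\alpha X.\;\forall z\,(\Phi(X,z)\to X(z))\to X(x)
\end{equation}
satisfies the formation conditions, then instantiation shows that it is contained
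in every abstract closed under $\Phi$. It is itself closed under $\Phi$. Indeed,
it is contained in any closed $X$, so by monotonicity its image under $\Phi$ is
contained in $X$ too. This is the argument of \cite[\S2.5]{Terui}.

\subsection{Levels that follow an ordering}
Let $\nu$ be infinite. Fix a register machine which, when started in state $q_0$
with register contents $(a,b,\vec 0)$, reaches its accepting state $q_+$ if and
only if $b\prec a$, provably in $\IS$. The state $q_+$ has no instruction. Let
$\Run_q(t,\vec r)$ be the arithmetical formula saying that the machine goes from
$(q,\vec r)$ to $q_+$ in exactly $t$ steps.

We describe the instructions by \emph{transitions} $(q,\vec u)\to(q',\vec v)$
between lists of terms. Below, $\vec r$ is a list of distinct variables and
$\vec r[u]$ is the result of replacing $r_j$ by $u$. An instruction that
increments register $j$ gives the transition
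$(q,\vec r)\to(q',\vec r[s(r_j)])$. An instruction that tests register $j$ and
decrements it if possible gives the two transitions
$(q,\vec r[0])\to(q',\vec r[0])$ and $(q,\vec r[s(r_j)])\to(q'',\vec r)$.

The stratification $C_\nu$ has the level symbols $\lo,\li,\ell,m$, and a symbol
$g_q$ for each state $q$. Its constraints are
\begin{gather*}
\lo<\li,\qquad \li\le m(a,b),\qquad m(a,b)<\ell(a),\qquad m(a,b)\le\ell(b),\\
\ell(b)\le g_{q_+}(0,\vec r,b),\qquad g_{q_0}(t,a,b,\vec 0,b)\le m(a,b),\\
g_{q'}(t,\vec v,b)\le g_q(s(t),\vec u,b)\quad\text{for each transition }
(q,\vec u)\to(q',\vec v).
\end{gather*}

\begin{lem}\label{l-real}
$\IS$ proves that $C_\nu$ has a realization in $1+\nu$.
\end{lem}

\begin{proof}
Let $|\lo|$ and $|\li|$ be the first two elements of $\nu$. Let $a\mapsto 2+a$
move the initial copy of $\omega$ up by two places and fix the rest of the field.
Numbers outside the field are treated like the least element. For terms
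$a,b,t,\vec r$, put $|\ell(a)|:=2+\#a$ and
\[
|m(a,b)|:=\begin{cases}|\ell(b)|&\text{if }\#b\prec\#a,\\
|\li|&\text{otherwise,}\end{cases}
\qquad
|g_q(t,\vec r,b)|:=\begin{cases}|\ell(b)|&\text{if }\Run_q(\#t,\#\vec r),\\
|\li|&\text{otherwise.}\end{cases}
\]
These functions are elementary. The constraints in the first line hold because
$a\mapsto 2+a$ preserves $\prec$ and takes values above $|\li|$. Those in the
second line hold by the choice of the machine. Those in the third line become
equalities, since $\#0=0$ and $\#s(u)=\#u+1$ for every term $u$.
\end{proof}

For the rest of this section, $\nu$ being infinite, we work in $\LIS[C_\nu]$.
The level $m(a,b)$ is below $\ell(a)$ unconditionally. The next lemma shows that
it can stand in for $\ell(b)$ under the hypothesis $b\prec a$.

\begin{lem}\label{l-guard}
It is derivable that $b\prec a$ implies
$\ell(b)\sqsubseteq m(a,b)\sqsubseteq\ell(b)$, and hence
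$\ell(b)\sqsubseteq\ell(a)$.
\end{lem}

\begin{proof}
We prove by induction on $t\in\Nn$ that
\[
\bigwedge_q\;\forall\vec r\,\bigl(\Run_q(t,\vec r)\to
\ell(b)\sqsubseteq g_q(t,\vec r,b)\bigr).
\]
At $0$ only the case $q=q_+$ is not vacuous, and it follows from a constraint.

At $s(t)$ the case $q=q_+$ is vacuous. Suppose that $q$ has an instruction. If it
tests register $j$, then by Lemma~\ref{l-arith}(2) it suffices to consider the
cases where the $j$th argument is literally $0$, or literally $s(r_j)$ with
$r_j\in\Nn$. So in any event we may assume that the register contents are the
terms $\vec u$ of a transition $(q,\vec u)\to(q',\vec v)$. Arithmetic shows that
$\Run_q(s(t),\vec u)$ implies $\Run_{q'}(t,\vec v)$. The induction hypothesis and
the constraint for this transition give
\[
\ell(b)\sqsubseteq g_{q'}(t,\vec v,b)\sqsubseteq g_q(s(t),\vec u,b).
\]

If $b\prec a$, then arithmetic provides $t\in\Nn$ with
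$\Run_{q_0}(t,a,b,\vec 0)$. Therefore
$\ell(b)\sqsubseteq g_{q_0}(t,a,b,\vec 0,b)\sqsubseteq m(a,b)$. The remaining
inclusions $m(a,b)\sqsubseteq\ell(b)$ and $m(a,b)\sqsubseteq\ell(a)$ follow from
constraints.
\end{proof}

\subsection{The well-founded case}
Define the accessible part of $\prec$ by
\[
\Acc(a):=\forall_{\li}X.\;\forall b\,(\forall c\prec b\;X(c)\to X(b))\to X(a).
\]

\begin{lem}\label{l-hier}
If $\ID_\nu$ proves an arithmetical sentence $\sigma$, then
$\forall a\,\Acc(a)\Rightarrow\sigma$ is derivable.
\end{lem}

\begin{proof}
Assume $\forall a\,\Acc(a)$. By instantiation we have $(\mathit{TI})$ for every
abstract. It remains to interpret each predicate $P^\Phi$.

Let $\alpha$ be a level with $\lo<_{C_\nu}\alpha$, and let $Y$ have level
$\alpha$. Write $Y_{\prec a}$ for
$\{\langle b,x\rangle:b\prec a\wedge Y(\langle b,x\rangle)\}$, and put
\begin{align*}
\Lfp^\alpha(Y,a,x)&:=\forall_\alpha X.\;
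 \forall z\,(\Phi(X,Y_{\prec a},a,z)\to X(z))\to X(x),\\
\Hier^\alpha(Y,a)&:=\forall b\prec a\;\forall x\,
 \bigl(Y(\langle b,x\rangle)\leftrightarrow\Lfp^\alpha(Y,b,x)\bigr),\\
P^\alpha(a,x)&:=\exists Y^\alpha.\;\Hier^\alpha(Y,a)\wedge\Lfp^\alpha(Y,a,x).
\end{align*}
Condition (F2) holds, as $Y$ is ramified of level $\alpha$ and the quantifiers
in $\Nn$ have level $\lo$. Up to equivalence, $\Lfp^\alpha(Y,a,x)$ depends only on
$Y_{\prec a}$, $a$ and $x$. So we drop the superscripts of $\Lfp$ and $\Hier$.
We interpret $P(a,x)$ by $P^{\ell(a)}(a,x)$.

\emph{Uniqueness.} Suppose that $\Hier(Y,a)$ and $\Hier(Z,b)$, where $b\preceq a$
and $Y,Z$ have any levels above $\lo$. Transfinite induction on $c\prec b$ shows
that $Y$ and $Z$ agree on all pairs $\langle c,x\rangle$. Thus
$Y_{\prec b}=Z_{\prec b}$.

Let $E(a)$ be the formula $\exists Y^{\ell(a)}.\Hier(Y,a)$. Uniqueness implies
\begin{equation}\label{e-agree}
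E(b)\wedge b\preceq a\wedge\Hier(Y,a)\;\to\;
\forall x\,\bigl(P(b,x)\leftrightarrow\Lfp(Y,b,x)\bigr).
\end{equation}
In particular, if $\Hier(Y,a)$ holds and $E(b)$ holds for all $b\prec a$, then
$Y_{\prec a}=P_{\prec a}$.

\emph{Existence.} We prove $E(a)$ by transfinite induction. Assume $E(b)$ for all
$b\prec a$, and consider
\[
\tau:=\{\langle b,x\rangle : b\prec a\wedge P^{m(a,b)}(b,x)\}.
\]
Its set quantifiers have the levels $\lo$ and $m(a,b)$, and it has no free set
variable. So it is $\ell(a)$-admissible, and there is $Y^{\ell(a)}\equiv\tau$. By
Lemma~\ref{l-guard} and extensionality, $Y=P_{\prec a}$. Given $b\prec a$, take
$Z^{\ell(b)}$ with $\Hier(Z,b)$. Then $Z_{\prec b}=P_{\prec b}=Y_{\prec b}$, so
\eqref{e-agree} gives
\[
Y(\langle b,x\rangle)\leftrightarrow P(b,x)\leftrightarrow\Lfp(Z,b,x)
\leftrightarrow\Lfp(Y,b,x).
\]
Hence $\Hier(Y,a)$.

Finally, given $a$, take $Y^{\ell(a)}$ with $\Hier(Y,a)$. Then
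$Y_{\prec a}=P_{\prec a}$, and $P_a$ coincides with $\lambda x.\Lfp(Y,a,x)$. The
latter has the form \eqref{e-lfp}, so $(\mathit{lfp}_1)$ and $(\mathit{lfp}_2)$
follow.
\end{proof}

\subsection{The ill-founded case}

\begin{lem}\label{l-core}
If $\ZT$ proves an arithmetical sentence $\sigma$, then
$\exists a\,\neg\Acc(a)\Rightarrow\sigma$ is derivable.
\end{lem}

\begin{proof}
Write $I(a)$ for $\neg\Acc(a)$, and fix $a_0$ with $I(a_0)$. Since $\Acc$ is of
the form \eqref{e-lfp}, every member of $I$ has a predecessor in $I$. By
linearity, any two members of $I$ have a common predecessor in $I$. Put
\[
\Core(Y):=\forall c\,\bigl(I(c)\to Y\in\Rg_{\ell(c)}\bigr).
\]
We interpret the set quantifiers of $\ZT$ by $QY^{\ell(a_0)}$ restricted to
$\Core$. Denote this translation by $\varphi^*$. Induction holds by
Lemma~\ref{l-arith}, so only comprehension needs a proof. The idea is that
$\Core$ can be described below any $a\in I$.

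Let $a\in I$. Define a second translation $\varphi^a$, in which $\forall Y$ is read
as $\neg\exists Y\neg$, and $(\exists Y.\psi)^a$ is
\[
\exists b\prec a\,\Bigl(I(b)\wedge\exists Y^{m(a,b)}.\;
\forall c\prec a\,\bigl(I(c)\to Y\in\Rg_{m(a,c)}\bigr)\wedge\psi^a\Bigr).
\]
We claim that the sets $Y$ allowed here are, up to $\equiv$, exactly the members
of $\Core$.

If $\Core(Y)$, then Lemma~\ref{l-guard} gives $Y\in\Rg_{m(a,c)}$ for all
$c\prec a$ in $I$. As there is such a $c$, it can serve as $b$. Conversely, let
$Y$ be allowed and let $c\in I$. Take a common predecessor $c'\in I$ of $a$ and
$c$. Then $Y\in\Rg_{m(a,c')}$, and
$m(a,c')\sqsubseteq\ell(c')\sqsubseteq\ell(c)$ by Lemma~\ref{l-guard}. So
$\Core(Y)$, and in particular $Y\in\Rg_{\ell(a_0)}$. This proves the claim. By
induction on $\varphi$ it follows that
\[
\vec Y\equiv\vec Z\;\to\;
\bigl(\varphi^*(x,\vec Y)\leftrightarrow\varphi^a(x,\vec Z)\bigr).
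\]

Now let $\vec Y$ be in $\Core$, and let
$\tau:=\lambda x.\,\Nn(x)\wedge\varphi^*(x,\vec Y)$. For $a\in I$, choose
$\vec Z\equiv\vec Y$ of level $\ell(a)$. The set quantifiers of $\varphi^a$ have
levels of the forms $\lo$, $\li$ and $m(a,b)$, which are all
$<_{C_\nu}\ell(a)$. Thus $\lambda x.\,\Nn(x)\wedge\varphi^a(x,\vec Z)$ is
$\ell(a)$-admissible, and so $\tau\in\Rg_{\ell(a)}$. This holds for every
$a\in I$. Taking $a=a_0$, we get a set of level $\ell(a_0)$ coextensive with
$\tau$, and that set is in $\Core$.
\end{proof}

We can now prove the lower bound. For finite $\nu=n$, let $C_\nu$ be the
stratification $C_n$ of Example~\ref{e-examples}.

\begin{thm}\label{t-lower}
For every order $\nu$, $\IS$ proves that partial cut elimination for
$\LIS[C_\nu]$ implies $\CON(\ID_\nu)\vee\CON(\ZT)$.
\end{thm}

\begin{proof}
Argue in $\IS$. Suppose that $\ID_\nu$ proves a false $\Sigma^0_1$ sentence
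$\sigma_1$, and that $\ZT$ proves a false $\Sigma^0_1$ sentence $\sigma_2$. The
MRDP theorem is provable in $\IS$ \cite{HP93}. Applying it to the $\Sigma^0_1$
truth predicate, we may take $\sigma_1$ and $\sigma_2$ to be existential. Then
each $\sigma_j$ follows from its relativization to $\Nn$.

If $\nu$ is infinite, Lemmas~\ref{l-hier} and~\ref{l-core} give a classical
derivation of $\Gamma_0\Rightarrow\sigma_1\vee\sigma_2$, where nothing is
relativized any more. If $\nu=n$, we get the same sequent from $\sigma_1$ alone,
as in \cite[\S2.5]{Terui}: the fixed points added in $\ID_k$ are interpreted by
\eqref{e-lfp} at level $k$, for $1\le k\le n$. These derivations are obtained
primitive recursively from the given proofs.

By Lemma~\ref{l-neg} and partial cut elimination,
$\Gamma_0^-\Rightarrow(\sigma_1\vee\sigma_2)^-$ is derivable in first order
logic. Herbrand's theorem yields a propositional tautology, which says that
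finitely many instances of $\Gamma_0$ imply a disjunction of instances of the
matrices of $\sigma_1$ and $\sigma_2$. Evaluate its terms in $\Nat$, interpreting
variables and function symbols outside $L_0$ by $0$. It follows that $\sigma_1$
or $\sigma_2$ is true, a contradiction.
\end{proof}

\section{Algebraic cut elimination}\label{s-algebraic}

Fix a stratification $C$ and a derivation $d$ in $\LIS[C]$ with end-sequent $S$.
Let $\CF(S)$ be the $\Sigma^0_1$ sentence saying that $S$ is cut-free derivable
in $\LIS[C]$. This section follows the Maehara--Okada argument
\cite[Appendix C]{Terui}, with a separate domain for each level.

We work relative to a model $M$ of $\IS$ with universe $\Nat$. It will be the
standard model except in the case of finite $\nu$. The \emph{given} formulas are
the finitely many subformulas of the formulas and abstracts in $d$. Only these
are interpreted. Inductions on them, and on $d$, take place outside the formal
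theory in which we argue. All other syntactic objects, including cut-free
derivations, are understood in the sense of $M$. Lemma~\ref{l-subst} holds in
$M$, and so does the admissibility of weakening on the left in cut-free
derivations, since both are theorems of $\IS$.

\subsection{The syntactic frame}
A \emph{context} is a finite set of formulas. Write $\Delta\Rcf\Pi$ for cut-free
derivability in $\LIS[C]$. For a set $K$ of contexts and a set $J$ of sequents,
let
\begin{align*}
K^\rhd&:=\{(\Sigma\Rightarrow\Pi):\Delta,\Sigma\Rcf\Pi\text{ for all }\Delta\in K\},\\
J^\lhd&:=\{\Delta:\Delta,\Sigma\Rcf\Pi\text{ for all }(\Sigma\Rightarrow\Pi)\in J\}.
\end{align*}
Put $\gamma(K):=K^{\rhd\lhd}$, and call $K$ \emph{closed} if $K=\gamma(K)$. The
set $\varphi^\lhd:=\{\Delta:\Delta\Rcf\varphi\}$ is closed. We identify a formula
with the context consisting of it alone, and write $\gamma(\varphi)$ for the
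closure of that single context. The identity axiom gives
$\varphi\in\gamma(\varphi)\subseteq\varphi^\lhd$.

This is a Heyting frame in the sense of \cite[\S5.1]{Terui}. As shown there,
closed sets are closed under enlarging contexts, and they form a complete Heyting
algebra. Meets are intersections, joins are closures of unions, the least element
is $\gamma(\emptyset)$, and
\[
K\to K'=\{\Delta:\Delta\cup\Delta'\in K'\text{ for all }\Delta'\in K\}.
\]
These facts follow from weakening by first order reasoning about $M$ and the sets
involved. No induction in $M$ on those sets is needed.

\subsection{Candidates at a level}
A \emph{candidate} is a pair $(\tau,F)$, where $\tau$ is an abstract and $F$ is a
family of closed sets with
\[
\tau(t)\in F(t)\subseteq\tau(t)^\lhd\qquad\text{for all terms }t.
\]
Such a family is coded by a subset of $M$. For a set variable $Z$ of either kind,
the \emph{generic} candidate of $Z$ consists of $\lambda x.Z(x)$ and the family
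$t\mapsto\gamma(Z(t))$.

A \emph{system of domains} assigns to each level $\alpha$ a class $\D_\alpha$ of
subsets of $M$ that contains the families of all generic candidates. An
\emph{$\alpha$-candidate} is a candidate $(\tau,F)$ such that $\tau$ is
$\alpha$-admissible and $F\in\D_\alpha$.

An \emph{environment} $\V$ for a given formula $\varphi$ assigns terms to its free
term variables and candidates to its free impredicative variables. To each free
$Y^\alpha$ it assigns an $\alpha^\V$-candidate, where $\alpha^\V$ is obtained by
substituting the assigned terms. The syntactic part of $\V$ is a substitution, so
$\varphi^\V$ is a formula.

We define closed sets $\V(\varphi)$ as follows. Put
$\V(p(\vec t)):=\gamma(p(\vec t)^\V)$, and put $\V(Z(t)):=F(t^\V)$ if $\V$
assigns $(\tau,F)$ to $Z$. The connectives and $\bot$ are interpreted by the
Heyting operations. For a quantifier with scope $\psi$, put
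\[
\V(\forall\dots\psi):=\bigcap_c\V[c](\psi),\qquad
\V(\exists\dots\psi):=\gamma\Bigl(\bigcup_c\V[c](\psi)\Bigr),
\]
where $\V[c]$ assigns $c$ to the bound variable. Here $c$ ranges over all terms
for $Qx$, over the $\alpha^\V$-candidates for $QY^\alpha$, and over all candidates
for $Q_\alpha X$. Condition (F1) ensures that $\V[c]$ is an environment when $c$ is
a term.

For an abstract $\tau=\lambda x.\psi$, let $\V(\tau)$ be the family
$t\mapsto\V[t](\psi)$. In a weak theory the above clauses may define only classes.
So we call the system of domains \emph{adequate} if, for all environments $\V$,
\begin{itemize}
\item[(A1)] $\V(\varphi)$ and $\V(\tau)$ exist as sets, for the given formulas
$\varphi$ and the abstracts $\tau$ in $d$;
\item[(A2)] $\V(\tau)\in\D_{\alpha^\V}$ whenever $d$ instantiates a variable
$Y^\alpha$ by $\tau$.
\end{itemize}
Assume adequacy for the rest of this section.

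\begin{lem}\label{l-main}
For every given formula $\varphi$ and every environment $\V$,
\[
\varphi^\V\in\V(\varphi)\subseteq(\varphi^\V)^\lhd .
\]
\end{lem}

\begin{proof}
By induction on $\varphi$. The claim is immediate for atoms and for $\bot$.

\smallskip\noindent
(1) $\varphi=\psi\to\chi$. Let $\Delta\in\V(\psi)$ and
$(\Sigma\Rightarrow\Pi)\in\V(\chi)^\rhd$. The induction hypothesis gives
$\Delta\Rcf\psi^\V$ and $\chi^\V,\Sigma\Rcf\Pi$. Weakening and the left rule give
$\varphi^\V,\Delta,\Sigma\Rcf\Pi$. Hence $\varphi^\V\in\V(\varphi)$. If
$\Delta\in\V(\varphi)$, then
$\Delta\cup\{\psi^\V\}\in\V(\chi)\subseteq(\chi^\V)^\lhd$, and the right rule gives
$\Delta\Rcf\varphi^\V$.

\smallskip\noindent
(2) $\varphi$ is universally quantified, with scope $\psi$. Let $c$ be in the range
of the quantifier, and let $(\Sigma\Rightarrow\Pi)\in\V[c](\psi)^\rhd$. Then
$\psi^{\V[c]},\Sigma\Rcf\Pi$. The left rule applies, because the abstract of an
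$\alpha^\V$-candidate is $\alpha^\V$-admissible. So $\varphi^\V,\Sigma\Rcf\Pi$.
This proves $\varphi^\V\in\V(\varphi)$.

Let $\Delta\in\V(\varphi)$. Take for $c$ a fresh term variable, or the generic
candidate of a fresh set variable of the appropriate kind and level. Then
$\Delta\Rcf\psi^{\V[c]}$, and the right rule gives $\Delta\Rcf\varphi^\V$.

\smallskip\noindent
(3) $\varphi$ is existentially quantified, with scope $\psi$. Let
$K:=\bigcup_c\V[c](\psi)$. By the induction hypothesis and the right rule,
$K\subseteq(\varphi^\V)^\lhd$, and so $\gamma(K)\subseteq(\varphi^\V)^\lhd$. Given
$(\Sigma\Rightarrow\Pi)\in K^\rhd$, choose a fresh $c$ as in (2). Then
$\psi^{\V[c]},\Sigma\Rcf\Pi$, and the left rule gives
$\varphi^\V,\Sigma\Rcf\Pi$. Hence $\varphi^\V\in\gamma(K)$.

\smallskip\noindent
(4) Conjunction and disjunction are treated like (2) and (3), with the two
components in place of the instances.
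\end{proof}

\subsection{Soundness}
Put $\V(\Gamma):=\bigcap_{\varphi\in\Gamma}\V(\varphi)$ for an antecedent. For a
succedent, let $\V(\Pi)$ be $\V(\varphi)$ if $\Pi=\{\varphi\}$, and
$\gamma(\emptyset)$ if $\Pi$ is empty.

\begin{prop}\label{p-alg}
If there is an adequate system of domains, then $M\models\CF(S)$.
\end{prop}

\begin{proof}
We show by induction on $d$ that $\V(\Gamma)\subseteq\V(\Pi)$, for each sequent
$\Gamma\Rightarrow\Pi$ of $d$ and each environment $\V$ for it. If a premise has
further free variables besides an eigenvariable, we extend $\V$ to them, first by
arbitrary terms and then by generic candidates of the appropriate levels.

The axioms, cut and the propositional rules are valid in every Heyting algebra.
An eigenvariable may be given any value in the range of its quantifier, without
affecting the interpretation of the conclusion. For a term eigenvariable this
uses that it does not occur in the level of any free set variable. So the
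eigenvariable rules are sound. Term instantiation is sound, since
$\V(\psi(t))=\V[t^\V](\psi)$.

Suppose that a set variable $Z$ is instantiated by $\tau$ in $\psi(Z)$. By (A1)
and Lemma~\ref{l-main}, $c:=(\tau^\V,\V(\tau))$ is a candidate. If $Z$ is ramified
of level $\alpha$, then $c$ is an $\alpha^\V$-candidate, by Lemma~\ref{l-subst} and
(A2). Thus $c$ is in the range of the quantifier. An induction on $\psi$ shows
$\V(\psi(\tau))=\V[c](\psi)$, so the inference is sound.

Let $S$ be $\Gamma\Rightarrow\Pi$. Let $\V$ assign each term variable to itself and
each set variable to its generic candidate. By Lemma~\ref{l-main},
$\Gamma\in\V(\Gamma)\subseteq\V(\Pi)$, and every member $\Delta$ of $\V(\Pi)$
satisfies $\Delta\Rcf\Pi$.
\end{proof}

\begin{cor}\label{c-zt}
$\IS$ proves that $\CON(\ZT)$ implies cut elimination for every $\LIS[C]$.
\end{cor}

\begin{proof}
In $\ZT$, take the standard model for $M$, and let each $\D_\alpha$ consist of all
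sets. This system is adequate by comprehension. So from $d$ we obtain, primitive
recursively, a proof of the $\Sigma^0_1$ sentence $\CF(S)$ in $\ZT$.
\end{proof}

\section{Formalizing cut elimination in $\ID_\nu$}\label{s-formal}

Keep $C$, $d$ and $S$ as above. Fix indices of elementary functions for the level
symbols, and let $\pi$ be the $\Pi^0_1$ sentence saying that they form a
realization of $C$ in $1+\nu$. We show that $\ID_\nu^+\vdash\pi\to\CF(S)$. So we
argue in $\ID^+_\nu$ and assume $\pi$.

\subsection{The choice of the model}
If $\nu$ is infinite, let $M$ be the standard model. If $\nu=n$, then there are
$n+1$ values of levels but only $n$ inductive definitions. We deal with the lowest
value by the following form of resplendency \cite{BS76}, which is proved in
Appendix~\ref{a-model}. Definable sets may have parameters.

\begin{lem}[$\ACA$]\label{l-model}
Every consistent recursive extension of $\IS$ has a model $M$ with universe $\Nat$,
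expanded by countably many unary predicates, with the following properties.
\begin{enumerate}
\item The elementary diagram of $M$ is arithmetically definable.
\item Let $\theta(X,\vec Y,\vec x)$ be a first order formula of the metalanguage,
let $\vec Y$ be definable in $M$, and let $\vec a\in M$. If
$M\models\theta(X,\vec Y,\vec a)$ holds for all definable $X$, then it holds for
all $X\subseteq M$.
\end{enumerate}
\end{lem}

For finite $\nu$, assume $\neg\CF(S)$ towards a contradiction. Since $\PA$ proves
$\Sigma^0_1$-reflection for $\IS$ \cite{HP93}, the theory $\IS+\pi+\neg\CF(S)$ is
consistent. Let $M$ be the model of it given by Lemma~\ref{l-model}.

In both cases $M\models\pi$. Each level $\alpha$ of $M$ therefore has a value
$|\alpha|\in 1+\nu$, computed in $M$, and these values respect $\le_C$ and $<_C$.
It suffices to construct an adequate system of domains.

\subsection{The hierarchy}
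Let $\kappa,\mu$ range over $1+\nu$. We define sets $H_\kappa$ and classes
$D_\kappa$. Write $H$ for the join of all the $H_\mu$, and $H_{<\kappa}$ for the
join of those with $\mu<\kappa$.

Call $\kappa$ \emph{exceptional} if $\nu$ is finite and $\kappa=0$. In that case
$H_\kappa$ is the elementary diagram of $M$, and $D_\kappa$ is the class of sets
definable in $M$.

Otherwise $H_\kappa$ is the join of two sets $\Tr_\kappa$ and $W_\kappa$, which are
obtained by positive inductions relative to $H_{<\kappa}$.
\begin{itemize}
\item $\Tr_\kappa$ is the set of true sentences, in negation normal form, of the
structure $(\Nat,H_{<\kappa})$. It satisfies the Tarski clauses. By induction on
sentences it is the only set of sentences that does so. We let $D_\kappa$ be the
class of sets definable in this structure according to $\Tr_\kappa$.
\item Let $U(e,u)$ be a universal $\Sigma^0_1$ formula relative to $H_{<\kappa}$.
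Then $W_\kappa$ is the least set which contains $\langle e,u\rangle$ whenever
$\neg U(e,u)$ holds, or $\langle e,u^\frown j\rangle$ is in the set for all $j$.
\end{itemize}
The two inductions combine into one operator form. Hence $H$ is available in
$\ID_\nu^+$. For $\nu=n$ we use one inductive definition for each of
$H_1,\dots,H_n$.

We have $\langle e,\langle\rangle\rangle\in W_\kappa$ if and only if there is no
function $f$ all of whose initial segments $u$ satisfy $U(e,u)$. The forward
direction follows from $(\mathit{lfp}_2)$. For the converse, the leftmost path
outside $W_\kappa$ is arithmetical in $W_\kappa$ and gives such an $f$. Kleene's
normal form theorem holds in $\ACA$ \cite[Lemma V.1.4]{Simpson09}. So any relation
on numbers that is $\Pi^1_1$ in $H_{<\kappa}$ reduces to $W_\kappa$, uniformly in
$\kappa$.

In both cases $D_\kappa$ has an enumeration $(E_{\kappa,e})_{e\in\Nat}$ that is
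arithmetical in $H_\kappa$, uniformly in $\kappa$.

\begin{lem}\label{l-H}
\begin{enumerate}
\item $D_\mu\subseteq D_\kappa$ for $\mu\le\kappa$, and $D_\kappa$ is closed under
first order definitions over $M$. If $\kappa$ is not exceptional, then $D_\kappa$
contains $H_{<\kappa}$ and is closed under arithmetical definitions.
\item Let $\theta$ be arithmetical. For $\vec Y\in D_\kappa$ and $\kappa$ not
exceptional, the statement $\forall X.\,\theta(X,\vec Y,H_{<\kappa},\vec x)$ is
equivalent to a formula arithmetical in $H_\kappa$ and $\vec Y$, uniformly in
$\kappa$ and $\vec x$. For exceptional $\kappa$ the same holds when $\theta$ is a
first order statement about $(M,X,\vec Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the Tarski clauses. Note that $H_\mu$ is a part of $H_{<\kappa}$
when $\mu<\kappa$.

(2) In the exceptional case, Lemma~\ref{l-model} allows us to restrict $X$ to the
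sets $E_{\kappa,e}$. Otherwise let $\vec Y=E_{\kappa,\vec e}$. The statement is
equivalent to the following: for every $X$, and every set $T$ that satisfies the
Tarski clauses for $(\Nat,H_{<\kappa})$, $\theta$ holds of $X$ and the sets defined
by $\vec e$ according to $T$. As a relation in $\vec e$ and $\vec x$, this is
$\Pi^1_1$ in $H_{<\kappa}$, so it reduces to $W_\kappa$. It remains to prefix
``there are $\vec e$ with $\vec Y=E_{\kappa,\vec e}$'', which is arithmetical in
$H_\kappa$ and $\vec Y$.
\end{proof}

\subsection{Adequacy}
Put $\D_\alpha:=D_{|\alpha|}$. The families of generic candidates are definable in
$M$, so this is a system of domains.

\begin{lem}\label{l-def}
For each given formula $\varphi$ there is an arithmetical formula
$\mathsf{I}_\varphi$ such that, for all environments $\V$,
\[
\Delta\in\V(\varphi)\iff\mathsf{I}_\varphi(\Delta,\V,H).
\]
It consults $H_\mu$ only when $\mu=|\beta^{\V'}|$, where $\beta$ is the level of a
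set quantifier of $\varphi$ and $\V'$ extends $\V$ to the bound term variables. If
$\varphi$ has no set quantifier, then the relation is first order over $M$ in the
sets assigned by $\V$.
\end{lem}

\begin{proof}
By induction on $\varphi$. The clauses for atoms, connectives and term quantifiers
are first order over $M$. So are the operator $\gamma$, admissibility, and the
notion of a candidate.

\smallskip\noindent
(1) $\varphi=QY^\beta.\psi$. Let $\mu:=|\beta^\V|$. The quantifier over
$\beta^\V$-candidates $(\tau,F)$ becomes a quantifier over numbers $\tau$ and $e$,
with $F=E_{\mu,e}$. This consults only $H_\mu$, in addition to what
$\mathsf{I}_\psi$ consults.

\smallskip\noindent
(2) $\varphi=\forall_\beta X.\xi$. Let $\mu:=|\beta^\V|$. Then
$\Delta\in\V(\varphi)$ means
\[
\forall F\,\forall\tau\,\bigl((\tau,F)\text{ is a candidate}\to
\mathsf{I}_\xi(\Delta,\V[(\tau,F)],H)\bigr).
\]
By (F2), the set quantifiers of $\xi$ have levels $<_C\beta$. All instances of
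these levels that extend $\V$ have values below $\mu$, so we may replace $H$ by
$H_{<\mu}$. Again by (F2), the free set variables of $\varphi$ are ramified with
levels $\le_C\beta$. So the sets that $\V$ assigns to them lie in $D_\mu$. If $\mu$
is exceptional, then no value is below $\mu$. In that case $\xi$ has no set
quantifier, and the part after $\forall F$ is first order over $M$.
Lemma~\ref{l-H}(2) therefore applies in either case. It gives an arithmetical
formula that consults only $H_\mu$.

\smallskip\noindent
(3) $\varphi=\exists_\beta X.\xi$. The complement of $\bigcup_c\V[c](\xi)$ has the
form treated in (2). It remains to apply $\gamma$.
\end{proof}

\begin{prop}\label{p-local}
$\ID_\nu\vdash\pi\to\CF(S)$. A proof can be computed primitive recursively from
$C$, $d$ and the indices in $\pi$.
\end{prop}

\begin{proof}
Lemma~\ref{l-def} and arithmetical comprehension give (A1). For (A2), let $\tau$ be
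$\alpha$-admissible and let $\kappa:=|\alpha^\V|$. By Lemma~\ref{l-def}, the family
$\V(\tau)$ is arithmetical in $H_{<\kappa}$ and in the sets assigned to the free
variables of $\tau$. These sets lie in $D_\kappa$. If $\kappa$ is exceptional, then
$\tau$ has no set quantifier, and the definition is first order over $M$. In both
cases $\V(\tau)\in D_\kappa$ by Lemma~\ref{l-H}(1).

Proposition~\ref{p-alg} now gives $M\models\CF(S)$. For infinite $\nu$ this is the
desired conclusion. For finite $\nu$ it contradicts the choice of $M$. Hence
$\ID_\nu^+\vdash\pi\to\CF(S)$. The proof was built by structural recursion on the
given formulas and on $d$, and conservativity turns it into a proof in $\ID_\nu$.
\end{proof}

\begin{thm}[Takeuti correspondence for $\LIS_\nu$]\label{t-main}
For every order $\nu$, $\IS$ proves that the following are equivalent.
\begin{enumerate}
\item $\CE(\LIS_\nu)$.
\item Partial cut elimination for the single calculus $\LIS[C_\nu]$.
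\item $\CON(\ID_\nu)\vee\CON(\ZT)$.
\end{enumerate}
If $\nu$ is finite, or if $\ZT$ proves that $\prec$ is well-founded, then (3) may be
replaced by $\CON(\ID_\nu)$.
\end{thm}

\begin{proof}
((1) $\Rightarrow$ (2)) By Lemma~\ref{l-real} and Example~\ref{e-examples}(1).

((2) $\Rightarrow$ (3)) By Theorem~\ref{t-lower}.

((3) $\Rightarrow$ (1)) If $\CON(\ZT)$ holds, use Corollary~\ref{c-zt}. Assume
$\CON(\ID_\nu)$. Let $S$ be derivable in $\LIS[C]$, where $C$ has a realization in
$1+\nu$. By Proposition~\ref{p-local}, $\ID_\nu$ proves the $\Sigma^0_1$ sentence
$\neg\pi\vee\CF(S)$, which is therefore true. As $\pi$ is true, $\CF(S)$ follows.

Under the additional hypothesis, $\ZT$ constructs the iterated fixed points by
recursion along $\nu$. So it proves every arithmetical theorem of $\ID_\nu$, and
$\CON(\ZT)$ implies $\CON(\ID_\nu)$ in $\IS$.
\end{proof}

\begin{rem}
All the arguments for finite $\nu$ remain valid if ramified variables are left out
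of the syntax. In that form they give Terui's equivalence for $\LIP_n$.
\end{rem}

\section{Range of the Takeuti correspondence}\label{s-range}

We first show that no other subsystem of $\LIT$ could reach more of the theories
$\ID_\nu$.

\begin{cor}\label{c-range}
For every order $\nu$, the following are equivalent.
\begin{enumerate}
\item $\IS\vdash\CE(\LIS_\nu)\leftrightarrow\CON(\ID_\nu)$.
\item There is an arithmetically definable class of $\LIT$-derivations such that
$\IS$ proves: $\CON(\ID_\nu)$ holds if and only if every end-sequent of the class
without set variables is cut-free derivable.
\item $\IS\vdash\CON(\ZT)\to\CON(\ID_\nu)$.
\end{enumerate}
\end{cor}

\begin{proof}
((1) $\Rightarrow$ (2)) Take the erasures of the derivations of $\LIS[C_\nu]$, and
use Theorem~\ref{t-main}.
((2) $\Rightarrow$ (3)) By Corollary~\ref{c-zt} and Example~\ref{e-examples}(3),
$\CON(\ZT)$ implies cut elimination for all of $\LIT$.
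((3) $\Rightarrow$ (1)) By Theorem~\ref{t-main}.
\end{proof}

Let $\omega+\omega$ be the order in which the odd numbers follow the even ones. For
a $\Pi^0_2$ sentence $A=\forall x\exists z\,\theta(x,z)$ with $\theta$ bounded,
define an order $\nu_A$ as follows. After the even numbers come the pairs $(x,y)$,
coded by odd numbers, such that $\forall z<y\,\neg\theta(x,z)$. They are arranged
by increasing $x$, and for equal $x$ by decreasing $y$.

\begin{lem}\label{l-nuA}
$\ID_{\nu_A}$ and $\ID_{\omega+\omega}+A$ have the same arithmetical theorems,
provably in $\IS$.
\end{lem}

\begin{proof}
By $(\mathit{TI})$, the pairs with first component $x$ have a $\prec$-least member
$(x,y)$, and then $\theta(x,y)$ holds. So $\ID_{\nu_A}\vdash A$. In $\PA+A$ each
$x$ contributes a nonempty finite set of pairs, which yields a definable
isomorphism between $\nu_A$ and $\omega+\omega$. Operator forms and
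$(\mathit{TI})$ can be transported along it in both directions.
\end{proof}

In particular, the disjunct $\CON(\ZT)$ is needed even for well-orders. Let $A$ be
$\CON(\ZT)$. Then $\nu_A$ is well-founded, and $\ID_{\nu_A}$ is a sound theory
that proves $\CON(\ZT)$. Condition (3) of Corollary~\ref{c-range} fails for it, by
the second incompleteness theorem.

Finally, all intermediate strengths occur. The self-reference in the proof is that
of the Friedman--Goldfarb--Harrington theorem; compare \cite{Joosten15}.

\begin{thm}\label{t-all}
Let $B$ be a $\Pi^0_2$ sentence such that $\IS$ proves $\CON(\ZT)\to B$ and
$B\to\CON(\ID_{\omega+\omega})$. Then there is an order $\nu$ such that
\[
\IS\vdash\CE(\LIS_\nu)\leftrightarrow B.
\]
\end{thm}

\begin{proof}
Put $T:=\ID_{\omega+\omega}$. Write $\neg B$ as $\exists x\,\Fail(x)$, where $\Fail$
is $\Pi^0_1$. For a sentence $A$, let $\Bad_A(p)$ be the $\Pi^0_1$ formula saying
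that $p$ is a proof in $T+A$ of a false $\Sigma^0_1$ sentence. By diagonalization
and $\Sigma^0_1$-collection, there is a $\Pi^0_2$ sentence $A$ with
\[
\IS\vdash A\leftrightarrow\forall x\,\bigl(\Fail(x)\to\exists p<x\;\Bad_A(p)\bigr).
\]
We show in $\IS$ that $\CON(T+A)$ is equivalent to $B$.

Assume $\CON(T+A)$, and suppose $\Fail(x)$. The sentence
$\forall p<\bar x\,\neg\Bad_A(p)$ is true and equivalent to a $\Sigma^0_1$ sentence,
so $T$ proves it. Hence $T+A$ proves the false $\Sigma^0_1$ sentence
$\neg\Fail(\bar x)$, a contradiction.

Conversely, assume $B$, so that $\CON(T)$ holds. Suppose that $p$ proves a false
$\Sigma^0_1$ sentence $\sigma$ in $T+A$. As before, $T$ proves
$\forall x\le\bar p\,\neg\Fail(x)$. Hence $T+\Bad_A(\bar p)\vdash A$. So $T$ proves
the false $\Sigma^0_1$ sentence $\neg\Bad_A(\bar p)\vee\sigma$, a contradiction.

By Lemma~\ref{l-nuA} and Theorem~\ref{t-main}, $\CE(\LIS_{\nu_A})$ is equivalent to
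$B\vee\CON(\ZT)$, that is, to $B$.
\end{proof}

For instance, $B$ can be $\CON(\Pi^1_k\CA_0)$ for any $k\ge2$. The orders obtained
in this way are not natural notation systems, so Theorem~\ref{t-all} is not an
ordinal analysis of these theories.

\section{Conclusion}

The restriction to finite iterations in the Takeuti correspondence is due to the
complete absence of set parameters. Once ramified parameters with term-dependent
levels are allowed, we have
\[
\IS\vdash\CE(\LIS_\nu)\leftrightarrow\bigl(\CON(\ID_\nu)\vee\CON(\ZT)\bigr)
\]
for every order $\nu$. The only remaining bound is the strength of second order
logic itself. The algebraic method needs little change: each level receives its own
domain of candidates, and the domains are enumerated along the hierarchy of
inductive definitions.

We have determined the strength of each system $\LIS_\nu$, and of one calculus
$\LIS[C_\nu]$ that exhausts it. For an arbitrary stratification $C$ we obtain only
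upper bounds, one from each realization. We leave open how to read off the exact
strength of $\LIS[C]$ from its constraints.

\appendix

\section{Proofs of Lemmas \ref{l-neg} and \ref{l-arith}}\label{a-arith}

\begin{proof}[Proof of Lemma \ref{l-neg}]
The formula $\varphi^-$ is obtained by putting $\neg\neg$ in front of every atom,
every disjunction, and every existential quantifier of any kind. Levels and free
variables do not change, so (F1), (F2) and admissibility are preserved. Induction
on $\varphi$ gives intuitionistic derivations of
\[
\neg\neg\varphi^-\Rightarrow\varphi^-\qquad\text{and}\qquad
\varphi(\tau)^-\leftrightarrow\varphi^-(\tau^-).
\]
At a set quantifier one introduces an eigenvariable and instantiates by that same
variable, which is always allowed. With these two facts, the usual induction on
derivations applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-arith}]
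The formulas $\Nn(0)$ and $\Nn(y)\to\Nn(s(y))$ follow directly from the definition.
For (2), instantiate $\Nn(x)$ by $\lambda y.\,\Nn(y)\wedge\tau(y)$. Induction on $y$
and the recursion equations give $\exists z\in\Nn\;z=x+y$, and then
$\exists z\in\Nn\;z=x\times y$. This proves (1).

For (3), put $x\doteq y:=\forall_{\lo}X.\,X(x)\to X(y)$. By instantiation, it
suffices to prove $\forall y\in\Nn\,(x=y\to x\doteq y)$ for $x\in\Nn$. We use
induction on $x$, and a subsidiary induction on $y$ to distinguish the cases $0$ and
$s(y)$. Clearly $0\doteq0$. The equations $0=s(y)$ and $s(x)=0$ contradict
$\Gamma_0$. If $s(x)=s(y)$, then $x=y$, and so $x\doteq y$ by the induction
hypothesis. Instantiating this by $\lambda z.X(s(z))$ gives $s(x)\doteq s(y)$.
\end{proof}

\section{Proof of Lemma \ref{l-model}}\label{a-model}

Add countably many constants and unary predicates to the language. Build a complete
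Henkin theory as the union of an increasing sequence of consistent finite extensions
$T_j$ of the given theory. Besides the usual steps, include one step for each
sentence $\chi(X)$ of the enlarged language with an extra unary predicate $X$. At
that step, choose a predicate $U_\chi$ that occurs in neither $T_j$ nor $\chi$, and
add $\neg\chi(U_\chi)$ if this is consistent. The construction is recursive in the
halting problem. The term model $M$ of the resulting theory is infinite, so we may
take $\Nat$ as its universe. This gives (1).

For (2), obtain $\chi(X)$ from $\theta$ by inserting the definitions of $\vec Y$ and
constants for $\vec a$. By hypothesis $M\models\chi(U_\chi)$. So $\neg\chi(U_\chi)$
was not added, which means that $T_j\vdash\chi(U_\chi)$. Since $U_\chi$ was fresh,
there is a cut-free classical derivation of $\chi(X)$ from the equality axiom for
$X$ and finitely many $X$-free sentences that are true in $M$.

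A formula of this derivation either does not contain $X$, or is an instance of one
of the finitely many subformulas of $\theta$ and of that equality axiom, with the
definitions of $\vec Y$ inserted. In the former case the elementary diagram
evaluates it. In the latter case its truth in $(M,X)$ is arithmetical in $X$ and
the diagram. Arithmetical induction on the derivation therefore shows
$M\models\chi(X)$ for every $X\subseteq M$. \qed

\end{document}
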